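\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\miss}{\mathrm{miss}}

\begin{document}
\title{Faster Covering of Points by Two or Three Disjoint Boxes with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to cover all but $k$ of $n$ planar points by $p\in\{2,3\}$ disjoint axis-parallel boxes whose largest area is minimum. For rectangles we obtain expected time $O(n\log k+k^2\log^3k)$ for $p=2$ and $O(n\log k+k^2\log^6k)$ for $p=3$. The earlier bounds had terms $k^4$ and $k^5$, and ours match the best known bound for a single rectangle up to logarithmic factors. For two squares we obtain expected time $O(n\log k)$ and a matching lower bound. The same holds for the relaxation of the three-square problem that the earlier algorithm solves. We solve the three-square problem itself in $O(nk\log^{O(1)}n)$ time, and show that it contains $\Theta(n/k)$ independent $(\min,+)$-convolution tests of length $k+1$.
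\end{abstract}

\section{Introduction}

A simple way to cluster noisy planar data is to enclose most of it in a few small boxes that do not overlap. Let $P$ be a set of $n$ points. The \textsc{$(p,k)$-Square Covering} and \textsc{$(p,k)$-Rectangle Covering} problems ask for $p$ pairwise disjoint, closed, axis-parallel squares or rectangles that miss at most $k$ points of $P$, such that the largest area is minimum. Boxes count as disjoint if they lie on opposite closed sides of an axis-parallel line, so they may touch.

These problems are due to Ahn et al.~\cite{A}, who proved NP-hardness for unbounded $p$ and gave algorithms for $p\le3$. For one square, the method of Chan~\cite{C} applied to the extreme points takes $O(n+k\log k)$ expected time~\cite{A}. For one rectangle, Chan and Har-Peled~\cite{CH} later improved the $O(n+k^3)$ bound of~\cite{A,At} to $O(n+k^2\log k)$, and gave a reduction from $(\min,+)$-convolution. For $p=2,3$ we know of no improvement on~\cite{A}. There is related work on squares of a prescribed size: two disjoint ones that cover the most points can be found in $O(n\log n)$ time~\cite{Ca}. For overlapping squares see~\cite{AP,CLA}.

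The case of three squares needs a comment. The recursion in~\cite{A} cuts $P$ into three parts and encloses each part independently. This solves what we call the \emph{separated} version: find three disjoint rectangles whose longest side is minimum. If the two cuts are parallel, the middle rectangle need not extend to a square. For example, let $k=0$ and take
\[(-12,0),\ (-2,8);\qquad(-1,-5),\ (1,5);\qquad(2,-8),\ (12,1).\]
The three listed pairs form the only partition into three sets that fit into squares of side $10$. The separated optimum is therefore $10$, but the middle square must overlap the other two. We treat both versions.

Our results are as follows (see Table~\ref{tab}).
\begin{itemize}
\item \emph{Lower bounds.} Section~\ref{sec:lb} shows that two or three boxes need $\Omega(n\log k)$ time when $n\ge11(k+1)$, even with randomization. Section~\ref{sec:hard} reduces many convolution tests to one instance with three squares.
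\item \emph{Algorithms.} Section~\ref{sec:alg} matches the $\Omega(n\log k)$ bound for two squares and for three separated squares. For two and three rectangles it lowers the exponent of $k$ to $2$. A smaller exponent would also improve the bound for one rectangle, since one can add $p-1$ tiny distant clusters of $k+1$ points to any one-rectangle instance.
\end{itemize}

\begin{table}[h]\centering
\caption{Running times. The new bounds are expected times.}\label{tab}
\begin{tabular}{|l|c|c|}\hline
 & Ahn et al.~\cite{A} & This paper\\\hline
2 squares & $O(n\log n+k^2\log^2k)$ & $O(n\log k)$\\
3 squares, separated & $O(n\log n+k^3\log^3k)$ & $O(n\log k)$\\
3 squares & see above & $O(nk\log^{O(1)}n)$\\
2 rectangles & $O(n\log n+k^4\log k)$ & $O(n\log k+k^2\log^3k)$\\
3 rectangles & $O(n\log n+k^5\log^2k)$ & $O(n\log k+k^2\log^6k)$\\\hline
\end{tabular}
\end{table}

We build on the extreme points and separating lines of~\cite{A,SK}, on the randomized optimization technique of~\cite{C}, and on the idea from~\cite{CH} of keeping only a narrow band of outlier counts during a two-dimensional recursion. As in~\cite{A}, we assume \emph{general position}: no two points share an $x$- or a $y$-coordinate. We work in the real RAM. In asymptotic bounds, $k$ stands for $\max\{k,2\}$.

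\section{A lower bound}\label{sec:lb}

The $\Omega(n\log n)$ bound in~\cite{A} uses $k=n-p-1$. We prove a bound that is sensitive to $k$, using the leading-term method of Grigoriev et al.~\cite{G}.

\begin{theorem}\label{thm:lb}
Fix $p\in\{2,3\}$ and $D\ge1$, and let $n\ge11(k+1)$. A zero-error randomized algebraic decision tree of degree $D$ that compares the optimum with a given value makes $\Omega(n\log k)$ expected tests on some input in general position. This holds for squares, for rectangles, and for the separated version.
\end{theorem}

\begin{proof}
All points lie on the line $y=x$, so each problem amounts to covering numbers by $p$ intervals of a given length. Put $K=k+1$, and let this length be $L=2K$. Take the numbers $u_i=i-\frac12-L$ and $v_i=i+L$ for $1\le i\le K$. If $p=3$, add a tight distant cluster of $K$ numbers, which uses up one interval. The remaining $m\ge8K$ numbers are
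\[z_t=i_t+\sigma_t\varepsilon_t,\qquad i_t\in\{1,\dots,K\},\quad\sigma_t=\pm1,\quad\varepsilon_t=\varepsilon^{(D+1)^t},\]
where $\varepsilon>0$ is small. The \emph{class} of $t$ is $i_t$.

One interval must meet the $u_i$ and another the $v_i$. We may take them to be $[u_i,i-\frac12]$ and $[j,v_j]$. They miss $K-1+i-j$ of these numbers, and also the $z_t$ in $(i-\frac12,j)$. Hence a covering exists if and only if some gap $(i-\frac12,i)$ is empty, that is, some class has no negative sign.

Choose the input at random. Set $i_t=t$ for $t\le K$ and choose the other $i_t$ uniformly. In each class give a negative sign to exactly one uniformly chosen index. The path of a fixed tree stabilizes as $\varepsilon\to0$. If the randomized tree has expected cost at most $T$ on all inputs, then by Fatou's lemma some correct deterministic tree has limit paths of expected length at most $T$.

Expand a nonzero test polynomial around $\mathbf i=(i_1,\dots,i_m)$. Its sign is that of its \emph{leading term}, obtained by minimizing the exponent of $z_m-i_m$, then that of $z_{m-1}-i_{m-1}$, and so on. We say that the test \emph{touches} the at most $D$ indices that occur in this term. Given $\mathbf i$, the outcome depends only on their signs.

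Fix $\mathbf i$ and the signs outside one class. If all signs in the class are positive, the path touches every index of the class, since otherwise one flip would change the answer but not the path. Order these indices by the time they are first touched. If the $r$th one is made negative, the path still touches at least $r$ of them. So the expected total number of touched indices is at least $m/2$, and $T\ge m/(2D)$. At least $m/4$ indices are touched with probability at least $1/3$. By Markov's inequality, at least $K^{m-K}/6$ vectors $\mathbf i$ therefore admit a path of length at most $6T$ that touches at least $m/4$ indices.

Fix such a path and its set $S$ of touched indices. Let $F_m$ be the product of its test polynomials, of degree at most $\Delta=6DT$. Leading terms multiply, so the leading term of $F_m$ involves exactly $S$. Obtain $F_{t-1}$ from $F_t$ by dividing out the highest power of $z_t-i_t$ and substituting $z_t=i_t$. This power is positive exactly when $t\in S$. If $F_t$ has $r_t$ distinct factors of the form $z_t-c$, then $\deg F_{t-1}\le\deg F_t-r_t$. For $t\in S$, encode $i_t$ by its rank among these $r_t$ constants. The ranks are positive integers with sum at most $\Delta$, so at most $2^\Delta K^{m-|S|}$ vectors $\mathbf i$ fit the path and $S$. Summing over paths and sets gives
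\[K^{7m/8}/6\le3^{6T}\cdot2^m\cdot2^{6DT}K^{3m/4}.\]
Together with $T\ge m/(2D)$, this yields $T=\Omega(m\log(K+1))$.
\end{proof}

\section{A Hardness Result for Three Squares}\label{sec:hard}

A \emph{convolution test} of length $K$ consists of integer arrays $X,Y,Z$ indexed by $0,\dots,K-1$. It is \emph{positive} if $X_i+Y_j+Z_l<0$ for some $i+j+l=K-1$. This is a decision form of $(\min,+)$-convolution~\cite{Cy}.

\begin{theorem}\label{thm:hard}
Deciding whether one of $t$ convolution tests of length $K$ is positive reduces in linear time to \textsc{$(3,k)$-Square Covering} with $n=(3t+6)K$ and $k=K-1$.
\end{theorem}

\begin{proof}
Add $\frac12$ to each $Z_l$ and scale, so that all entries lie in $[-\frac14,\frac14]$ and all sums $X_i+Y_j+Z_l$ have absolute value at least $10\delta$ for some $\delta>0$. Put $s=1000K(t+1)$ and $H_r=0.8s+10Kr$. Put $V_r=H_{r+1}-1$ for $0\le r<t$, and $V_t=1.2s$. For the $r$th test create
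\begin{itemize}
\item \emph{left guards} $(-H_r/2-i+X_i,\ V_r)$ and \emph{right guards} $(H_r/2+j-Y_j,\ V_r)$;
\item \emph{lid points} $(-H_r/2+3K,\ H_r+K-1-l+Z_l)$.
\end{itemize}
Add clusters of $K$ points at $(0,0)$, $(0,V_0)$, $(\pm1.3s,0.5s)$ and $(\pm1.3s,1.4s)$. Change every coordinate by less than $\delta$ to reach general position. We claim that squares of side at most $s$ suffice if and only if some test is positive.

Let $(i,j,l)$ be a witness for test $r$. Take the square with bottom side at height $-\delta$ that reaches from left guard $i$ to right guard $j$. Its top lies above $H_r+i+j+Z_l+\delta$. Of the points strictly between its vertical sides, it thus misses at most $i+j$ guards and $l$ lid points. Two abutting squares with vertical extent $[0.45s,1.45s]$ cover all other points.

Conversely, a covering meets every cluster, so it uses one square for each of the three columns of clusters. All three squares cross the line $y=0.6s$, so they are separated by vertical lines. Hence every point above the middle square $Q$ and strictly between its vertical sides is an outlier.

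The bottom of $Q$ is below $\delta$, and its top $\tau$ satisfies $V_0-\delta<\tau<V_t-\delta$. Let $r\ge1$ be least with $\tau\le V_r-\delta$. Then $Q$ has side $w>H_r-1-2\delta$, and all guards of test $r$ are higher than $Q$. Suppose that $i$ left and $j$ right guards of test $r$ lie strictly between its vertical sides. Then $l=K-1-i-j\ge0$ and
\[w\le H_r+i+j-X_i-Y_j+2\delta .\]
The lid points of test $r$ also lie strictly between these sides, since otherwise $w\le H_r-2K-\frac34+2\delta$, which is too small. At most $l$ of them are above $Q$, so $w\ge H_r+i+j+Z_l-2\delta$. Thus $X_i+Y_j+Z_l\le4\delta$, and the sum is negative.
\end{proof}

A test of length $N$ splits into $O((N/K)^2)$ tests of length $K$: cut the arrays into blocks, and pad each triple of blocks whose indices can sum to $N-1$. An $O(n\log n+k^3\log^3k)$ algorithm for three squares would therefore decide a test in $O(N^{3/2}\log^3N)$ time, by taking $K=\sqrt N$. An $O(nk^{1-\epsilon})$ algorithm would decide it in $O(N^{2-\epsilon})$ time. Alman and Vassilevska Williams~\cite{AV} recently showed that truly subquadratic time is possible, with a very small saving in the exponent. So Theorem~\ref{thm:hard} transfers running times, but it does not show that $nk$ is optimal.

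\section{Exact Algorithms for $p=2,3$}\label{sec:alg}

Write $p_i=(x_i,y_i)$ with $x_1<\dots<x_n$, and put $x_i=\infty$ for $i>n$. Let $P[a,b]=\{p_i:a\le i\le b\}$.

\subsection{Common Tools}

\subsubsection{Splits and few outliers}

The \emph{span} of a box is the length of its longer side. By \emph{size} we mean either area or span. Let $c_j(S)$ be the least size of a box that misses at most $j$ points of $S$. Let $E_j(S)$ consist of the $j+1$ leftmost, rightmost, lowest and highest points of $S$. As in~\cite{A,SK}, an intersection of axis-parallel halfplanes that misses at most $j$ points of $E_j(S)$ misses no other point of $S$. So $c_i(S)=c_i(E_j(S))$ for $i\le j$. Also $E_j(S\cup S')=E_j(E_j(S)\cup E_j(S'))$.

Up to reflecting and exchanging the axes, a \emph{split} is a partition of $P$ into
\[S_1=\{x\le a\},\qquad S_2=\{x>a,\ z\le b\},\qquad S_3=\{x>a,\ z>b\}.\]
It is a \emph{row} if $z=x$ and a \emph{T-split} if $z=y$. For $p=2$ we require $S_3=\emptyset$. There are $O(1)$ types of splits, and we treat each type separately. Let $\opt$ be the minimum of $\max_ic_{j_i}(S_i)$ over all splits and all $j_1+j_2+j_3=k$.

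\begin{lemma}\label{lem:split}
For area, $\opt$ is the optimum of the rectangle problem. For span, it is the optimal side length for two squares or three separated squares. The value of any T-split is attained by three disjoint squares.
\end{lemma}

\begin{proof}
Among three disjoint boxes, two pairs are separated by parallel lines, and these pairs share a box. Either this box lies between the other two, or one of the lines separates it from both. So the boxes are arranged as a row or as a T. Assign each covered point to one box and shrink the boxes to their assigned points. By general position this gives a split. Conversely, bounding boxes of subsets of the parts of a split are disjoint. A box in a halfplane or quadrant extends there to a square of the same span.
\end{proof}

We use the following observation of Chan~\cite{C}. Suppose that the value of an instance is the minimum of the values of $r$ subinstances. Examine these in random order, test whether each is strictly better than the best so far, and solve it only if it is. Then at most $1+\ln r$ subinstances are solved in expectation.

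\begin{lemma}\label{lem:few}
For each type of split, the optimum can be found in $O(n\log k+k^{O(1)}\sqrt n)$ expected time.
\end{lemma}

\begin{proof}
An instance consists of a set $Q\subseteq P$ and of sets $A$ and $B$ of allowed values for $a$ and $b$. Each of $A,B$ consists of at most $N$ consecutive values among $-\infty$ and the corresponding coordinates of $P$. All but $12(k+1)$ points of $Q$ have $x\in A$ or $z\in B$.

We first test whether the value is below $\lambda$. For each $j\le k$ find the largest $a_j\in A$ with $c_j(S_1)<\lambda$. For each such $a_j$ and each $j'\le k-j$, find the largest $b\in B$ with $c_{j'}(S_2)<\lambda$. Then test whether $c_{k-j-j'}(S_3)<\lambda$. This greedy choice is correct because $c_j$ is monotone under inclusion.

To find the values $b$, label each point with its strip between the lines $x=a_j$. Run all binary searches on one search tree over the $z$-coordinates of $Q$, and split a node at its median only when a search reaches it. For each node compute $E_k$ of its points in each strip. A search step then takes $k^{O(1)}$ time. At most $(k+1)^2$ nodes are split at each depth, so the total time is $O(N\log k+k^{O(1)}\log2N)$. Round the resulting thresholds to $B$. The values $a_j$ are found in the same way. For the final tests, distribute $Q$ into the $k^{O(1)}$ cells formed by all the lines found, and compute $E_k$ in each cell. These steps obey the same bound.

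To optimize, cut each of $A$ and $B$ into $256$ groups of consecutive values. For a pair $A',B'$ of groups, a point with $x\notin A'$ and $z\notin B'$ belongs to the same part for all allowed splits. Replace each of these three classes of points by its set $E_k$. This gives a valid subinstance. Since $1+\ln256^2<13$, Chan's observation gives
\[T(N)\le13\,T(\lceil N/256\rceil)+O(N\log k+k^{O(1)}\log 2N),\qquad T(1)=k^{O(1)}.\]
As $13<\sqrt{256}$, the bound follows.
\end{proof}

So there is a constant $\delta_0>0$ such that $O(n\log k)$ time suffices for $k\le n^{\delta_0}$. For larger $k$ we have $\log n=O(\log k)$. \emph{When computing $\opt$, it is thus enough to prove our bounds with $\log n$ in place of $\log k$.}

We build range trees in $O(n\log n)$ time. For the set $S$ of points in a query rectangle, they give $|S|$ in $O(\log n)$ time, $E_j(S)$ in $O((j+1)\log n)$ time, and the point of any given rank in $O(\log^2n)$ time.

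\subsubsection{Staircases}

Order $\mathbb R^2$ coordinatewise and write $\dn\pi=\{\omega:\omega\le\pi\}$. Fix $\Lambda$ larger than the absolute values of all coordinates. A \emph{staircase} is a finite union of quadrants $\dn\omega$ with $\omega\le(\Lambda,\Lambda)$. We store its maximal points, or \emph{corners}, in a persistent balanced tree, so that splits and joins leave old staircases intact. Our staircases have $O(n)$ corners. Every tree node stores the maximum of $\xi+\eta$ over its corners $(\xi,\eta)$.

Let $\KK_c=\{\omega:m(\omega)\le c\}$ be staircases for an integer-valued function $m$. To \emph{insert} a point $\pi$ means to add one to $m(\omega)$ for every $\omega\not\le\pi$. The new staircases are
\[\KK'_c=\KK_{c-1}\cup(\KK_c\cap\dn\pi).\]
From left to right, the boundary of $\KK'_c$ follows $\KK_{c-1}$, the horizontal line through $\pi$, $\KK_c$, the vertical line through $\pi$, and $\KK_{c-1}$ again; some pieces may be absent. So one level is updated by $O(1)$ searches, splits and joins, in $O(\log n)$ time. The same holds for \emph{clipping} a staircase to $\dn\pi$.

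Let $q$ be a power of two. We define the \emph{pair tree} on $\{0,\dots,q-1\}^2$. For a pair $v$, let $\nu(v)$ be the largest power of two dividing both coordinates, with $\nu(0,0)=q$. The parent $u$ of $v\ne(0,0)$ is obtained by rounding both coordinates down to multiples of $2\nu(v)$. Each coordinate drops by at most $\nu(v)$, and
\begin{equation}\label{eq:tree}
\nu(u)\ge2\nu(v),\qquad\sum_v\nu(v)^2=O(q^2\log 2q).
\end{equation}
The next lemma is a persistent form of the recursion in~\cite{CH}.

\begin{lemma}\label{lem:grid}
Let each $v\in\{0,\dots,q-1\}^2$ have staircases $\KK_c(v)$ for $c\le k$, empty for $c<0$, and an integer target $c(v)\le k$. Suppose that increasing a coordinate of $v$ by one changes the target by at most one, and that each new $\KK_c$ can be computed from the old $\KK_{c-1}$ and $\KK_c$ in time $t$. Given the staircases at $(0,0)$ and the targets, all $\KK_{c(v)}(v)$ can be computed in $O(tq^2\log 2q)$ time.
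\end{lemma}

\begin{proof}
At $v$ keep the levels within $4\nu$ of $c(v)$, where $\nu=\nu(v)$. The parent $u$ is at most $2\nu$ steps away, so we need only its levels within $8\nu\le4\nu(u)$ of $c(u)$. The work at $v$ is $O(t\nu^2)$. Now apply~\eqref{eq:tree}.
\end{proof}

\subsection{Covering Points with Squares}

\subsubsection{Two squares and three separated squares}

To apply Chan's observation we generalize the problem. A \emph{weighted instance} consists of sets $P_1,P_2,P_3\subseteq P$ of total size $N$, positive weights on each set, and a demand $W\ge0$. A solution is a split of the given type together with sets $C_i\subseteq P_i\cap S_i$ of total weight at least $W$. Its value is the largest span of their bounding boxes. The original problem has unit weights, $W=n-k$ and $P_i=P$, except that $P_3=\emptyset$ for $p=2$.

\begin{lemma}\label{lem:dec}
One can decide in $O(N\log N)$ time whether a weighted instance has value below $s$.
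\end{lemma}

\begin{proof}
We use a standard segment tree with lazy updates. Each position $t$ holds vectors $\alpha_t,\beta_t$ of length two. An update applies a $(\max,+)$-linear map to all $\alpha_t$, or to all $\beta_t$, in a range. A node stores the coordinatewise maxima of its vectors, and the four numbers $\max_{t\le t'}(\alpha_t[i]+\beta_{t'}[i'])$. These data can be merged in constant time. By distributivity, an update of a whole node acts on them by a $(\max,+)$ matrix product. So an update takes $O(\log N)$ time.

A finite set has span below $s$ exactly when it fits in a square $\sigma(u,v)=(u,u+s]\times(v,v+s]$. If the set lies in a halfplane or quadrant of a split, the square can be chosen there too. Write $w_i(u,v)$ for the weight of $P_i$ in $\sigma(u,v)$. A plane sweep computes the step function $F(a)=\max_{u+s\le a,\,v}w_1(u,v)$.

\emph{T-splits.} Sweep $a$ from right to left. For each of the $O(N)$ combinatorially different values of $b$, maintain
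\[\alpha_b=\bigl(w_2(a,b-s),\ \max_{u\ge a}w_2(u,b-s)\bigr),\qquad\beta_b=\bigl(w_3(a,b),\ \max_{u\ge a}w_3(u,b)\bigr).\]
An event adds weights to ranges of first coordinates, and then replaces every second coordinate by the maximum of the two. Both operations are $(\max,+)$-linear. The best weight for the current $a$ is $F(a)+\max_{b\le b'}(\alpha_b[2]+\beta_{b'}[2])$.

\emph{Rows.} Number the points of the instance by abscissa. Let $F_i$ be the best weight for $C_1$ among the first $i$ points, and $G_j$ the best weight for $C_3$ after the first $j$ points. Let $D_j$ be the weight of $P_2$ among the first $j$ points that have ordinate in $(v,v+s]$. We must maximize
\[(F_i-D_i)+(G_j+D_j)\quad\text{over $v$ and $i\le j\le J(i)$},\]
where $J(i)$ is the last index with $x_{J(i)}<x_{i+1}+s$. Cut the indices greedily into blocks $[i_0,J(i_0)]$. Since $J$ is nondecreasing, all pairs $i\le j$ within a block are allowed, and every other allowed pair uses two consecutive blocks. Keep one segment tree for each block. Keep another for each two consecutive blocks, ordered so that $i$ precedes $j$ exactly when $j\le J(i)$, and with $-\infty$ in unused entries. Now sweep $v$. Each event adds a constant to a suffix of $D$. This changes the pair sums in only $O(1)$ trees, and only those are updated and queried.
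\end{proof}

\begin{theorem}\label{thm:sq}
\textsc{$(2,k)$-Square Covering} and the separated version of \textsc{$(3,k)$-Square Covering} can be solved in $O(n\log k)$ expected time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:few}, it suffices to solve weighted instances in $O(N\log N)$ expected time. Let $r$ be a large constant. Cut each $P_i$ into $r$ nearly equal groups by abscissa, and also by ordinate. For each $i$, guess that $C_i$ is empty, or guess the four groups that contain its leftmost, rightmost, lowest and highest points. Keep the points of these groups. The \emph{core} consists of the points of $P_i$ strictly between the guessed groups in both directions. Replace it by its at most four extreme points, each of weight $M$, where $M$ exceeds the total weight of the instance. Discard all other points. From $W$ subtract the weight of the cores, and add $M$ for each new heavy point. The demand stays nonnegative.

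A solution of this subinstance contains all heavy points. Its boxes therefore contain the cores, and it gives a solution of the instance with the same value. An optimal solution survives under the right guess. There are $(r^4+1)^3$ subinstances, each of size at most $4N/r+24$. Choose $r$ with $1+3\ln(r^4+1)\le r/16$. Chan's observation and Lemma~\ref{lem:dec} give $T(N)\le\frac r{16}T(8N/r)+O(N\log N)$ for $N\ge6r$. Hence $T(N)=O(N\log N)$.
\end{proof}

\subsubsection{$(3,k)$\textsc{-Square Covering}}

We decide whether squares of side below $s$ suffice. T-splits are handled by Lemma~\ref{lem:dec}. It remains to consider three squares in a row, each with a point assigned to it. Let $p_a$ be the last point assigned to the left square, and $p_b$ the first assigned to the right square. Let $f(a)$ and $g(b)$ be the least numbers of points of $P[1,a]$ and $P[b,n]$, respectively, that a square of side below $s$ misses. A sweep computes both functions. Each changes by at most one per step.

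If $x_b-x_a\ge s$, the middle points fit in an open square of side $s$ between $x_a$ and $x_b$. One sweep over all such open squares, adding the best counts to the left and to the right, settles this case in $O(n\log n)$ time.

Otherwise we look for $a<b$ and $\beta,\tau$ with
\begin{equation}\label{eq:narrow}
\tau-\beta\le x_b-x_a<s,\qquad f(a)+g(b)+|\{i:a<i<b,\ y_i\notin[\beta,\tau]\}|\le k.
\end{equation}
Any such choice gives a covering whose middle square has horizontal extent $[x_a,x_b]$. In searching for one, we may assume that $\beta\le\tau$ are ordinates of points of $P[a+1,b-1]$.

Let $\kappa$ be the least power of two above $k$. The pairs $(a,b)$ with $a<b$ and $x_b-x_a<s$ form a region bounded by monotone chains. Subdivide it by a quadtree, stopping when a cell has side $\kappa$ or is entirely inside or outside the region. There are $O(n/\nu)$ cells of each side $\nu$. The following lemma therefore gives a decision procedure that runs in $O(nk\log^{O(1)}n)$ time.

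\begin{lemma}\label{lem:cell}
A cell $A\times B$ of side $\nu$ can be searched for a solution of~\eqref{eq:narrow} in $O(\nu k\log^{O(1)}n)$ time.
\end{lemma}

\begin{proof}
First let $\nu=\kappa$. Let $\KK_c(a,b)$ be the set of all $(\beta,-\tau)$ such that $[\beta,\tau]$ misses at most $c$ ordinates of $P[a+1,b-1]$. Decreasing $a$ or increasing $b$ inserts at most one point $(y_i,-y_i)$. At the innermost pair, all levels up to $k$ are obtained by inserting the points of $E_k$. Apply Lemma~\ref{lem:grid} with target $k-f(a)-g(b)$. For each allowed pair, compare the largest $\beta-\tau$ with $x_a-x_b$.

Now let $\nu>\kappa$, so that all pairs of the cell are allowed.

\emph{Few choices for the top.} Cut $A$ and $B$ into groups of $\kappa$ consecutive indices. For a group $I\subseteq A$, let $\theta(I)$ be the $(k+1)$st largest $y_i$ with $\max I<i<\min B$. For a group $J\subseteq B$, let $\theta(J)$ be the $(k+1)$st largest $y_i$ with $\max A<i<\min J$. Use $-\infty$ if there are too few points. We also run the search on the mirror image of the cell, so we may assume that the solution has $(a,b)\in I\times J$ with $\theta(I)\ge\theta(J)$.

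Then $\tau\ge\theta(I)$, and at most $2\kappa+2(k+1)\le4\kappa$ indices $i$ with $\min I<i<b$ have $y_i\ge\theta(I)$. Let $U$ consist of the first $4\kappa$ points after $p_{\min I}$ with ordinate at least $\theta(I)$. Let $B_I$ consist of the indices of $B$ up to and including that of the next such point, or all of $B$ if there is none. Then $b\in B_I$, and $\tau$ is an ordinate of $U$. It suffices to spend $O(k^2\log^{O(1)}n)$ time on each $I$, after $O(\nu k\log^{O(1)}n)$ preprocessing.

\emph{The grid.} Put $e=\min B-1$ and
\[\psi(b;\beta,\tau)=g(b)+|\{e<i<b:y_i<\beta\}|+|\{e<i<b:y_i>\tau\}|.\]
Let $a$ run through $I$ in decreasing order. Let $\tau$ run through $\infty$ and the ordinates of $U$ in decreasing order. Let $\KK_c(a,\tau)$ be the union of the quadrants $\dn(x_b,\beta)$ with $b\in B_I$, $\beta\le\Lambda$ and
\[\psi(b;\beta,\tau)\le\rho(\beta):=c-|\{a<i\le e:y_i<\beta\}|.\]
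The target is $k-f(a)-|\{a<i\le e:y_i>\tau\}|$. We test whether the target staircase has a corner with $x_b+\beta\ge x_a+\tau$.

We check the hypotheses of Lemma~\ref{lem:grid}. A step in $a$ inserts a point $(\infty,y_i)$. A step in $\tau$ puts at most one more point $p_t$ with $a<t<\max B_I$ above $\tau$. Either step changes the target by at most one. If $t\le e$, the staircases do not change. If $t>e$, then $\psi$ grows by one for all $b>t$. Before the step, let
\[M(\beta)=\min\{\psi(b;\beta,\tau):b\in B_I,\ b>t\}.\]
The cross-section of $\KK_c$ at height $\beta$ ends at the last $b$ with $\psi\le\rho(\beta)$. So the new cross-section is that of $\KK_{c-1}$ if $\rho(\beta)>M(\beta)$, and that of $\KK_c$ if $\rho(\beta)<M(\beta)$. In case of equality it ends at the last $b\le t$ with $\psi\le\rho(\beta)$, and is empty if there is none.

As $\rho$ is nonincreasing and $M$ is nondecreasing, these three cases occupy three intervals of $\beta$. Both functions are constant on the interval of equality. Let $\beta_1<\beta_2$ lie in it, and let $b'$ attain $M(\beta_2)$. Then $\psi(b';\beta_1,\tau)\ge\psi(b';\beta_2,\tau)$, so no $y_i$ with $e<i<b'$ lies in $[\beta_1,\beta_2)$. Thus $\psi(b;\cdot,\tau)$ agrees at $\beta_1$ and $\beta_2$ for all $b\le t$, and the new cross-section is constant on this interval. The new staircase therefore has three pieces. Binary search finds them from range minima of $\psi(\cdot;\beta,\tau)$, capped at $k+1$.

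\emph{Range minima.} Build a balanced tree over $B$. For a node with index interval $B'$, consider the minimum of $\psi$ over $B'$, counting only points with index at least $\min B'$. It is nondecreasing in $\beta$, and depends on $\tau$ only through its rank among the ordinates of $B'$. For each rank and each level up to $k$, store the largest $\beta$ at which the minimum is at most that level. Each entry is found by binary search from the tables of the two children and range counts. This takes $O(\nu k\log^{O(1)}n)$ time in total. A query combines $O(\log n)$ nodes.

\emph{Initial staircases.} Take $\tau=\infty$ and ignore the points with $i\le e$. At level $c$, each $b$ with $g(b)\le c$ contributes one quadrant, whose height is the $(c-g(b)+1)$st smallest ordinate of $P[e+1,b-1]$, or $\Lambda$ if there is none. Adding these in the order of $b$ builds the staircases for all prefixes of $B$ with $O(\nu k)$ splits and joins. For a group $I$, take the prefix $B_I$ and insert the $k+1$ lowest points of $P[\max I+1,e]$, using $O(k^2)$ operations.
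\end{proof}

\begin{theorem}\label{thm:three}
\textsc{$(3,k)$-Square Covering} can be solved in $O(nk\log^{O(1)}n)$ time.
\end{theorem}

\begin{proof}
Each square can be shrunk to the span of its assigned points, so the optimal side is a difference of two coordinates. These differences form two sorted $n\times n$ matrices, in which an entry of given rank can be selected in $O(n)$ time~\cite{FJ}. Binary search needs $O(\log n)$ decisions.
\end{proof}

\subsection{Covering Points with Rectangles}

Fix $\lambda\ge0$ and call a box \emph{small} if its area is at most $\lambda$. Let $\mu(S)$ be the least number of points of $S$ that a small box misses. Adding a point to $S$ raises $\mu(S)$ by zero or one. We first decide whether some split has $\sum_i\mu(S_i)\le k$. Everything works equally with ``less than $\lambda$'' in place of ``at most $\lambda$'' when $\lambda>0$. Let $q$ be the least power of two above $k$.

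\subsubsection{One box with two moving sides}

Let $z\in\{x,y\}$. Let $z_1<\dots<z_n$ be the $z$-coordinates of $P$, and put $z_0=-\infty$. A \emph{border} is a function $\ell(t,h)$, for $0\le t\le t_{\max}<4q$ and $0\le h\le n$, that is nondecreasing in $t$ and nonincreasing in $h$. Its values are abscissae of $P$ or $\infty$. Put
\[R(t,h)=\{(x,y)\in P:\ x\ge\ell(t,h),\ z\le z_h\}.\]
We consider boxes with two sides at $\ell=\ell(t,h)$ and $z_h$. A point $\omega=(\xi,\eta)\le(\Lambda,\Lambda)$ describes the other two sides:
\begin{center}
\begin{tabular}{c|c|c|c}
 & $\omega$ & $\pi(x,y)$ & area at $(t,h)$\\\hline
$z=x$ & (bottom, $-$top) & $(y,-y)$ & $(z_h-\ell)_+\,(-\xi-\eta)_+$\\
$z=y$ & ($-$right, bottom) & $(-x,y)$ & $(-\xi-\ell)_+\,(z_h-\eta)_+$
\end{tabular}
\end{center}
Let $\miss(\omega,S)$ count the points $(x,y)\in S$ with $\omega\not\le\pi(x,y)$. Call $\omega$ \emph{small at $(t,h)$} if its area there is at most $\lambda$. It then remains small when $t$ increases or $h$ decreases. Let $\mu^*(t,h)$ be the minimum of $\miss(\omega,R(t,h))$ over all $\omega$ small at $(t,h)$. This is nondecreasing in $h$, and has the following two properties.
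\begin{itemize}
\item[(P1)] $\mu(R(t,h))\le\mu^*(t,h)$. Indeed, if $\omega$ does not describe a box, it misses all of $R(t,h)$.
\item[(P2)] If a small bounding box of points of $P$ has left side at most $\ell(t,h)$ and largest $z$-coordinate at least $z_h$, then it misses at least $\mu^*(t,h)$ points of $R(t,h)$.
\end{itemize}
We allow the left side to retreat at a price of one per step:
\[W(t,h)=\min_{t'\ge t}\bigl(t'+\mu^*(t',h)\bigr).\]
This is nondecreasing in both arguments. Let $H(t,\gamma)$ be the least $h$ with $W(t,h)\ge\gamma$, or $n+1$ if there is none. The \emph{table} of the border consists of all $H(t,\gamma)$ with $0\le\gamma\le4q$.

\begin{lemma}\label{lem:table}
If $z=x$ and the border can be evaluated in $O(\log n)$ time, its table can be computed in $O(k^2\log^2n)$ time. If $z=y$ and the border can be evaluated in $O(\log^2n)$ time, then $O(k^2\log^4n)$ time suffices.
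\end{lemma}

\begin{proof}
We have $H(t,0)=0$. Further, $H(t,\gamma+1)$ is the larger of $H(t+1,\gamma+1)$, when defined, and the least $h\ge H(t,\gamma)$ with $\mu^*(t,h)>\gamma-t$ (or $n+1$ if there is none). We process $\gamma$ upwards and $t$ downwards, and find this $h$ by binary search.

Identify $v=(t,\gamma)$ with the node $(t_{\max}-t,\gamma)$ of the pair tree of side $4q$. Only nodes with $H(t,\gamma)\le n$ need work. For these put
\[R_v=R(t,H(t,\gamma)),\qquad c_v=\gamma-t.\]
By the definition of $H$, every $\omega$ that is small at $(t,H(t,\gamma))$ has $\miss(\omega,R_v)\ge c_v$. The parent $u$ of $v$ has no smaller $t$ and no larger $H$. So $R_u\subseteq R_v$, and $\omega$ is small for $u$ as well. Also $c_u\le c_v\le c_u+2\nu(v)$. At the root, $R_v=\emptyset$ and $c_v\le0$. Put $m_v=0$ at the root, and elsewhere
\[m_v(\omega)=\max\{c_v,\ m_u(\omega)+\miss(\omega,R_v\setminus R_u)\}.\]
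By induction $m_v(\omega)\ge\miss(\omega,R_v)$, with equality if $\omega$ is small at $(t,H(t,\gamma))$.

At $v$ we store the staircases $\{m_v\le c\}$ for $c_v\le c\le c_v+2\nu$, where $\nu=\nu(v)$. All lower levels are empty. To compute them we need the levels $c_u,\dots,c_u+4\nu$ of the parent, which are stored by~\eqref{eq:tree}. Since $m_u\ge c_u$, a point $\omega$ that ends up in one of these levels misses at most $4\nu$ points of $R_v\setminus R_u$. It is therefore enough to insert $\pi(x,y)$ for the $O(\nu)$ points of $E_{4\nu}(R_v\setminus R_u)$, however large the difference is. This takes $O(\nu^2)$ staircase operations, and $O(q^2\log 2q)$ over all nodes.

Let $h\ge H(t,\gamma)$. Then $\mu^*(t,h)\le c_v$ holds if and only if some $\omega$ with $m_v(\omega)\le c_v$ is small at $(t,h)$ and misses no point of $R(t,h)\setminus R_v$. The last condition is one clipping, determined by the extreme points of that set. It remains to test whether the clipped staircase has a small corner. In total there are $O(q^2\log n)$ such tests.

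For $z=x$ it suffices to maximize $\xi+\eta$, and the first bound follows. For $z=y$, write a corner as $\omega=(-r,\eta)$. It is small if and only if
\[z_h\le F_\omega(\ell):=\eta+\lambda/(r-\ell)_+,\]
where division by zero gives $\infty$. For corners with $r<r'$, the difference $F_\omega(\ell)-F_{\omega'}(\ell)$ is nondecreasing for $\ell<r$, and $F_\omega(\ell)=\infty$ for $\ell\ge r$. So once the maximum of $F$ at a tree node is attained in the child with the smaller values of $r$, this stays true for all larger $\ell$. In the manner of Overmars and van Leeuwen~\cite{OL}, we store at each node the first abscissa of $P$ at which this happens. The maximum is then found by one descent in $O(\log n)$ time. A new node is annotated by binary search in $O(\log^2n)$ time. A staircase operation thus costs $O(\log^3n)$, which gives the second bound.
\end{proof}

\subsubsection{Two rectangles, and three in a row}

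For $j<q$, let $a_j$ be the largest $a\le n$ with $\mu(P[1,a])\le j$. Take $z=x$ and the border $\ell(t,h)=x_{t+1}$ for $t\le q$. Then
\[\mu(P[1,a])=\min_{h\le a}\bigl(W(0,h)+a-h\bigr)\]
whenever either side is at most $q$. Here ``$\le$'' follows from (P1). For ``$\ge$'', apply (P2) to an optimal box whose first and last covered points are $p_{t+1}$ and $p_h$. So one table gives all $a_j$. The mirrored table gives the corresponding values for suffixes. This decides the case $p=2$ in $O(k^2\log^2n)$ time.

For rows, take $z=x$ and the border $\ell(t,h)=x_{a_t+1}$ for $t\le k$. We claim that a feasible row exists if and only if
\[W(0,h)+\mu(P[h+1,n])\le k\quad\text{for some $h$}.\]
If this holds and $t$ attains $W(0,h)$, split after $p_{a_t}$ and after $p_h$, and use (P1). Conversely, let $p_{e+1}$ and $p_h$ be the first and last points of the middle box, and put $t=\mu(P[1,e])$. Then $a_t\ge e$, so (P2) applies at $(t,h)$. If the middle box is empty, take $e=h$ at the first cut; then $R(t,h)=\emptyset$. It suffices to test the values $h=H(0,\gamma+1)-1$ for $\gamma\le k$. Rows therefore also take $O(k^2\log^2n)$ time.

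\subsubsection{Three rectangles in a T-split}

Now the left side of a box can lie far from the first cut. We handle this with one border for each scale of distance. Let $z=y$ and put $a_q=n$. Let $S(j,h)$ consist of the points of $P[a_j+1,n]$ with $y\le z_h$.

Let $d\le q$ be a power of two. For each multiple $j<q$ of $d$ and each $0\le i<2d$, let $\ell_d(2j+i,h)$ be the smaller of $x_{a_{j+d}+1}$ and the abscissa of the $(i+1)$st leftmost point of $S(j,h)$. The latter is $\infty$ if there is no such point. This is a border, and its set $R(2j+i,h)$ is $S(j,h)$ with at most $i$ points removed. Let $W_d$ be the associated function.

For $j_0\le k$, partition $[j_0,q)$ into dyadic intervals $[j,j+d)$ of strictly increasing lengths. Each of them satisfies $j-j_0<d$. Taking the minimum over these intervals, define
\[\Phi(j_0,h)=\min_{[j,j+d)}\Bigl(|S(j_0,h)\setminus S(j,h)|+W_d(2j,h)-2j\Bigr).\]
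This is nondecreasing in $h$, and $\Phi(j_0,0)=0$.

\begin{lemma}\label{lem:phi}
\begin{itemize}
\item[(a)] Some $j_1\in[j_0,q)$ satisfies $(j_1-j_0)+\mu(S(j_1,h))\le\Phi(j_0,h)$.
\item[(b)] Let a small bounding box of a subset of $S(j_0,h)$ have top side $z_h$ and miss $m\le k-j_0$ points of $S(j_0,h)$. Suppose that for every $j\in(j_0,k]$ it misses at most $j-j_0$ points of $S(j_0,h)\setminus S(j,h)$. Then $\Phi(j_0,h)\le m$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $[j,j+d)$ attain $\Phi$, and let $t'=2j'+i$ attain $W_d(2j,h)$. By (P1),
\[W_d(2j,h)-2j\ge2(j'-j)+\mu(S(j',h)).\]
If $j'=j$, take $j_1=j_0$. Otherwise $j'-j\ge d>j-j_0$, so $2(j'-j)\ge j'-j_0$, and we take $j_1=j'$.

(b) Let $p_e$ be the leftmost point of the box. Choose the interval of the partition with $a_j<e\le a_{j+d}$. Let $i$ be the number of points of $S(j,h)$ to the left of $p_e$. These points are missed, so $i\le j+d-j_0<2d$. For $j+d>k$ this uses $m\le k-j_0$. Hence $\ell_d(2j+i,h)=x_e$. By (P2), $\mu^*(2j+i,h)\le m-i-|S(j_0,h)\setminus S(j,h)|$, and the claim follows.
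\end{proof}

Define $S'(j,h')$ and $\Phi'(j_0,h')$ in the same way, using the $h'$ highest points of $P$.

\begin{lemma}\label{lem:T}
Some T-split has $\sum_i\mu(S_i)\le k$ if and only if there are $j_0,h,h'$ with
\begin{equation}\label{eq:T}
j_0+\Phi(j_0,h)+\Phi'(j_0,h')+\bigl(n-a_{j_0}-|S(j_0,h)|-|S'(j_0,h')|\bigr)_+\le k.
\end{equation}
\end{lemma}

\begin{proof}
The last term counts the points of $P[a_{j_0}+1,n]$ that lie in neither set. Assume~\eqref{eq:T}, and take $j_1,j_1'$ from Lemma~\ref{lem:phi}(a). Let $j=\max\{j_1,j_1'\}$, and split after $p_{a_j}$ and at height $z_h$. Then $\mu(S_1)\le j\le j_0+(j_1-j_0)+(j_1'-j_0)$. The part $S_2$ lies in $S(j_1,h)$. The part $S_3$ lies in $S'(j_1',h')$, apart from points counted by the last term. So the split is feasible.

Conversely, take a T-split that minimizes $\sum_i\mu(S_i)$, and put $j_0=\mu(S_1)$. We may move the first cut to the right until $S_1=P[1,a_{j_0}]$. Let $j_0<j\le k$. Moving the cut further to $a_j$ raises $\mu(S_1)$ by at most $j-j_0$ and does not raise $\mu(S_3)$. By minimality, it lowers $\mu(S_2)$ by at most $j-j_0$. Hence an optimal box for $S_2$ misses at most $j-j_0$ of the points that leave $S_2$. Shrink this box to its points and let $z_h$ be its top side, with $h=0$ if it is empty. Then Lemma~\ref{lem:phi}(b) bounds $\Phi(j_0,h)$ by the number of points it misses in $S(j_0,h)$. The same argument applies to $S_3$. The points between the two boxes are outliers, and~\eqref{eq:T} follows.
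\end{proof}

We compute the $O(\log k)$ tables in $O(k^2\log^5n)$ time. They determine $\Phi$ and $\Phi'$ up to the value $k$, because $2j+k<4q$. For each $j_0$ and each $m\le k$, binary search gives the largest $h$ with $\Phi(j_0,h)\le m$. Put $N_m=|S(j_0,h)|$, and define $N'_m$ likewise. Then~\eqref{eq:T} is solvable for $j_0$ if and only if some $m+m'\le k-j_0$ satisfy
\[(N_m-m)+(N'_{m'}-m')\ge n-a_{j_0}-(k-j_0).\]
Prefix maxima decide this in $O(k)$ time. The decision for $p=3$ thus takes $O(k^2\log^5n)$ time in total.

\begin{theorem}\label{thm:rect}
\textsc{$(2,k)$-Rectangle Covering} can be solved in $O(n\log k+k^2\log^3k)$ expected time, and \textsc{$(3,k)$-Rectangle Covering} in $O(n\log k+k^2\log^6k)$ expected time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:few}, it suffices to find $\opt$ at the cost of $O(\log n)$ decisions. We first test $\lambda=0$. After that we maintain an interval with $\lambda_0<\opt\le\lambda_1$, starting from zero and the area of the bounding box of $P$.

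For a fixed border, each statement ``$W(t,h)\le\gamma$'' holds exactly when $\lambda$ is at least some \emph{critical value}. This value can be computed in $O(k^2\log n)$ time. For each $t'\in[t,\gamma]$, retrieve $E_\gamma(R(t',h))$ and scan the $O(k)$ maximal points $\omega$ that miss at most $\gamma-t'$ of its points; then take the least area found.

Compute the table for ``at most $\lambda_0$'' and the table for ``less than $\lambda_1$''. For each $(t,\gamma)$, they give the interval of those $h$ whose critical value lies in $(\lambda_0,\lambda_1)$. So we can pick one such statement uniformly at random, run the decision procedure at its critical value, and shrink the interval. With probability at least $\frac12$ this eliminates a quarter of the remaining statements. After $O(\log n)$ expected rounds none is left.

We do this first for the prefix and suffix tables, whose borders do not depend on $\lambda$. The values $a_j$, and hence all other borders, are then constant on $[\lambda_0,\lambda_1)$. For $p=3$ we repeat the process for all remaining tables together. In the end every table is constant on $[\lambda_0,\lambda_1)$, and so is the answer of the decision procedure. Hence $\opt=\lambda_1$. The decision at $\lambda_1$ yields a split and the numbers of outliers for its parts. The boxes are then found in $O(n+k^2\log k)$ time by~\cite{CH}.
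\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:lb} and~\ref{thm:sq} settle the expected complexity of two squares, and of three separated squares, for $n\ge11(k+1)$. For two and three rectangles, Theorem~\ref{thm:rect} is optimal whenever $k\le n^{1/2-\epsilon}$.

We have not shown that the term $k^2$ for rectangles or the bound $nk$ for three squares is optimal. Both are supported only by reductions from $(\min,+)$-convolution, and after~\cite{AV} a small polynomial saving may be possible. For rectangles, such a saving would first have to be found for $p=1$.

Unlike the algorithms of~\cite{A}, those of Theorems~\ref{thm:three} and~\ref{thm:rect} use superlinear space. Our methods also rely on separating lines, which need not exist for $p\ge4$.

\end{document}
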